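\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.6cm]{geometry}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\1{\mathbf 1}
\let\e=\varepsilon
\let\vp=\varphi
\let\vt=\vartheta
\let\ul=\underline
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{\bf Invasion in the presence of lines:\\ when transport overcomes the Allee effect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent A population with an Allee effect lives in a plane crossed by a periodic network of lines, on which it moves but does not reproduce. If the bistable reaction $f$ has a negative integral, diffusion on the lines never leads to invasion. We prove that transport on the lines can, and we find the necessary and sufficient condition on $f$. Either the system $\dot s_1=f(s_1)$, $\dot s_2=f(s_2)$ has a convex invariant set containing $(0,0)$, $(1,0)$, $(0,1)$ but not $(1,1)$, and then the occupied area stays bounded for every network; or, for any nonzero transport speed, some network of closed streams makes the population invade the whole plane. The same alternative decides whether invasion can be produced by a steady periodic incompressible flow. The second case occurs whenever the Allee threshold is below $1/2$, whatever the sign of the integral of $f$.
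\end{abstract}

\section{Introduction}

The road-field system of Berestycki, Roquejoffre and Rossi \cite{BRR1} describes a population which diffuses and reproduces in the plane, ``the field'', and which can also travel on a line. A transport term $q$ on the line was added in \cite{BRR2}, with water streams in mind. The reaction in these papers is of Fisher-KPP type, so the invasion always succeeds and the issue is its speed. With no reaction on the line, the downstream speed exceeds the KPP speed $c_K$ exactly when $D/d+2q/c_K>2$, where $D$ and $d$ are the diffusivities on the line and in the field. Transport and diffusion thus have effects of the same kind. Later works determined the shape of the expansion \cite{BRR3,HL} and treated ignition reactions \cite{DR}. There too, the population is able to invade without the help of the line.

Here we ask whether lines can decide \emph{if} the invasion takes place. The question arises as soon as the population has an Allee effect. We assume that $f$ is Lipschitz continuous on $[0,1]$ and that, for some $\theta\in(0,1)$,
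\begin{equation}\label{f}
f(0)=f(1)=0,\qquad f>0\ \text{ in }(\theta,1).
\end{equation}
We call $f$ \emph{bistable} if, in addition, $f<0$ in $(0,\theta)$.

A \emph{periodic network} is a union $\Gamma\subset\R^2$ of disjoint smooth oriented curves, the \emph{streams}, which is a closed submanifold invariant under a lattice of translations. The density $u$ on $\Gamma$ and the density $v$ in the field solve
\begin{equation}\label{RF}
\begin{cases}
\partial_tu-D\partial_{ss}u+q\partial_su=\nu v-\mu u&\text{on }\Gamma,\\
\partial_tv-d\Delta v=f(v)&\text{in }\R^2\setminus\Gamma,\\
-d[\partial_nv]=\mu u-\nu v&\text{on }\Gamma.
\end{cases}
\end{equation}
Here $d,D,\mu,\nu>0$, $q\in\R$, $s$ is the arc length, $v$ is continuous, and $[\partial_nv]$ is the sum of its two normal derivatives pointing away from $\Gamma$. For one straight line and solutions symmetric about it, this is the system of \cite{BRR2} without reaction on the line, up to renaming $u$ and $\nu$. We also treat the classical model in which the transport takes place in the whole plane,
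\begin{equation}\label{flow}
\partial_tv+b\cdot\nabla v-d\Delta v=f(v)\quad\text{in }\R^2,
\end{equation}
where $b$ is a smooth, steady, periodic vector field. Initial data are always continuous and compactly supported, with $0\le u_0\le\nu/\mu$ and $0\le v_0\le1$.

In a homogeneous medium the answer is given by Maxwell's equal-area rule: for bistable $f$, large data invade if and only if $\int_0^1f>0$ \cite{AW}. The rule is robust as long as there is no drift. In periodic media the speed of a moving bistable front has the sign of the average of $\int_0^1f$ \cite{Du,DHZ}, although it is otherwise very flexible \cite{DG}, and a positive average implies persistence \cite{DuR}. In a periodic incompressible flow of mean zero, large data invade if $f\ge0$ \cite{BH,DuR}. Bistable fronts in flows have been studied for shear flows \cite{BN,DZZ} and in perturbative or homogenization regimes \cite{Xin,DX}. To our knowledge, it was not known whether an incompressible flow can make compactly supported data invade when $\int_0^1f<0$, nor what should replace the equal-area rule. We answer both questions, for \eqref{RF} and for \eqref{flow}.

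\subsection{Statement of the main results}

Let $\Phi_\tau$ be the flow of $\dot s=f(s)$ on $[0,1]$. It acts on $[0,1]^2$ coordinate by coordinate. We call \emph{barrier} for $f$ a closed convex set $K\subset[0,1]^2$ such that
$$(0,0),\,(1,0),\,(0,1)\in K,\qquad(1,1)\notin K,\qquad\Phi_\tau(K)\subset K\quad\text{for all }\tau\ge0.$$
This notion involves only $f$. We write $B_R$ for the disc of radius $R$ centred at the origin.

\begin{theorem}\label{thm:streams}
Assume \eqref{f}, and fix any $d,D,\mu,\nu>0$ and $q\neq0$.
\begin{enumerate}[(i)]
\item {\em(Invasion).} If $f$ has no barrier, there exist a periodic network of closed streams and $R,c_*>0$ such that every solution of \eqref{RF} with $(u_0,v_0)=(\nu/\mu,1)$ in $B_R$ satisfies
$$\lim_{t\to+\infty}\Big(\sup_{\Gamma\cap B_{c_*t}}|u(t,\cdot)-\nu/\mu|+\sup_{B_{c_*t}}|v(t,\cdot)-1|\Big)=0.$$
\item {\em(Confinement).} If $f$ has a barrier, then for every periodic network and every initial datum the area of $\{v(t,\cdot)>\theta\}$ is bounded independently of $t$.
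\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:flows}
Assume \eqref{f}, and fix $d>0$.
\begin{enumerate}[(i)]
\item {\em(Invasion).} If $f$ has no barrier, there exist a smooth periodic field $b$, incompressible and of mean zero, and $R,c_*>0$ such that every solution of \eqref{flow} with $v_0=1$ in $B_R$ satisfies $\sup_{B_{c_*t}}|v(t,\cdot)-1|\to0$ as $t\to+\infty$.
\item {\em(Confinement).} If $f$ has a barrier, then for every smooth periodic $b$, incompressible or not, and every initial datum the area of $\{v(t,\cdot)>\theta\}$ is bounded independently of $t$.
\end{enumerate}
\end{theorem}

The hypothesis $q\neq0$ cannot be dropped. Without transport, the equal-area rule remains an obstruction.

\begin{proposition}\label{pro:q0}
Let $f$ be bistable with $\int_0^1f<0$, and let $q=0$. For every periodic network and every initial datum, the area of $\{v(t,\cdot)>\theta\}$ is bounded independently of $t$.
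\end{proposition}

For bistable reactions the criterion takes a concrete form, in which $|\cdot|$ denotes the Lebesgue measure.

\begin{theorem}\label{thm:crit}
Let $f$ be bistable.
\begin{enumerate}[(i)]
\item There is a barrier if and only if there exist $\xi\in[1/2,\theta]$ and a continuous concave function $\vp$ on $[0,\xi]$ such that
\begin{equation}\label{phi}
\vp(0)=1,\quad\vp(\xi)=\xi,\quad-1\le\vp'\le0,\quad f(\vp(s))\le\vp'(s)f(s)\quad\text{for a.e. }s.
\end{equation}
\item There is no barrier if
\begin{equation}\label{level}
|\{f>\lambda\}|>|\{f<-\lambda\}|\quad\text{for some }\lambda\ge0.
\end{equation}
This holds in particular if $\theta<1/2$, or if $\max f>\max(-f)$.
\item Suppose that, on each of $[0,\theta]$ and $[\theta,1]$, the function $|f|$ is symmetric about the midpoint and nondecreasing up to it. Then there is no barrier if and only if \eqref{level} holds.
\end{enumerate}
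\end{theorem}

The integral over $\lambda\geq0$ of the difference of the two sides of \eqref{level} is $\int_0^1f$. So, while diffusion needs $f$ to be favourable on average over the levels, transport can exploit a single favourable level. For instance,
$$f(s)=s(1-s)(s-\theta)e^{-ks},\qquad\theta<1/2,$$
has no barrier, although $\int_0^1f<0$ for large $k$. On the other hand, the cubic $f(s)=s(1-s)(s-\theta)$ satisfies $f(s)+f(1-s)=(1-2\theta)s(1-s)$, so it has a barrier exactly when $\theta\ge1/2$. For the cubic, no network and no flow can beat the equal-area rule.

\subsection{Biological interpretation}

Streams in \eqref{RF} do not produce individuals. They cannot concentrate them above the carrying capacity either, and this distinguishes our mechanism from the rescue of a population by the sinks of a compressible flow \cite{BBNT}. What transport does is to separate the places where the population is mixed from the places where it grows. Narrow fast reaches mix, and wide slow ones let the reaction act. If $\theta<1/2$, mixing equal amounts of saturated and empty water gives a density above the threshold, which then recovers downstream. The low densities, where the losses occur, are crossed too quickly to matter. Theorems \ref{thm:streams} and \ref{thm:flows} identify all the reactions for which some sequence of such operations succeeds.

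The results can also be applied to $1-v$. If $f$ is bistable and $\theta>1/2$, then, however large $\int_0^1f$ is, there is a network in which emptying a bounded region makes an established population disappear from every compact set. Thus the equal-area rule cannot be trusted in an advective landscape, even if it is reliable for the cubic model.

The media in the invasion statements are constructed for the given $f$. We do not decide what happens in a prescribed network, and the construction is planar.

\subsection{Organization of the paper}

Section \ref{sec:obs} contains the confinement statements and the proof of Theorem \ref{thm:crit}. Confinement follows from the invariance of convex sets for parabolic systems, due to Weinberger \cite{W} and Chueh, Conley and Smoller \cite{CCS}, applied to a solution and its translates.

The main work is the converse. In Section \ref{sec:gate} we build a channel which carries two currents side by side, and whose whole outflow is populated as soon as one of the two inflows is. The idea of describing what reaction and mixing can achieve by a convex invariant set comes from the theory of attainable regions in reactor design \cite{Horn,FH}. The role of the value $1/2$ when mixing and thresholding alternate is familiar from \cite{MBO}. Here the operations must be performed in the plane, without crossings and without discarding any fluid. In Section \ref{sec:medium} we tile the plane with such channels and construct subsolutions for both models. Section \ref{sec:inv} proves the invasion.

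\section{Obstructions to invasion}\label{sec:obs}

We extend $f$ by $0$ outside $[0,1]$ and call $L_f$ its Lipschitz constant. After a rescaling of space we have $d=1$. With $z=\mu u/\nu$, and with $D,q,\nu$ changed by positive factors, \eqref{RF} becomes
\begin{equation}\label{sys}
\begin{cases}
\partial_tz-D\partial_{ss}z+q\partial_sz=\mu(v-z)&\text{on }\Gamma,\\
\partial_tv-\Delta v=f(v)&\text{in }\R^2\setminus\Gamma,\\
-[\partial_nv]=\nu(z-v)&\text{on }\Gamma.
\end{cases}
\end{equation}
Its linear part is associated with the closed sectorial form
$$\int_{\R^2}\nabla v\cdot\nabla\tilde v+\frac\nu\mu\int_\Gamma(D\partial_sz\,\partial_s\tilde z+q\,\partial_sz\,\tilde z)+\nu\int_\Gamma(z-v)(\tilde z-\tilde v)$$
in $L^2(\Gamma,\frac\nu\mu ds)\times L^2(\R^2)$. Testing with positive parts shows that the corresponding semigroup preserves the inequality $z,v\le k$ for each constant $k\ge0$. In the usual way, the Cauchy problem for \eqref{sys} is then well posed, the comparison principle holds, and $0\le z,v\le1$. For $t>0$ the solutions are classical, $v$ being $C^1$ in space up to $\Gamma$ from either side (see \cite[Ch.~III]{LSU} for transmission problems). We treat the two models together: for \eqref{flow}, the component $z$ is to be ignored.

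\begin{proof}[Proof of part (ii) of Theorems \ref{thm:streams} and \ref{thm:flows}]
Let $K$ be a barrier. It does not meet $(\theta,1]^2$, because $\Phi_\tau$ drives this square to $(1,1)$. Consider two solutions such that $(z_1,z_2)$ and $(v_1,v_2)$ take their values in $K$ at $t=0$. The set $K$ is an intersection of half-planes $\{k_1s_1+k_2s_2\le k\}$ with $k\ge0$, so this property is preserved by the linear semigroup. It is also preserved by applying $\Phi_\tau$ to $v_1$ and $v_2$. The reaction being Lipschitz continuous in $L^2$, the Lie--Trotter formula shows that it holds for all $t>0$.

Take for the second solution the translate of the first by a lattice vector longer than the diameter $R_0$ of the initial support. The initial supports are disjoint, so the initial values lie in $K$. Hence no two points of $\{v(t,\cdot)>\theta\}$ differ by such a vector. The area of this set is therefore at most the area of a period cell times the number of lattice vectors of length at most $R_0$.
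\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:q0}]
Let $F(s)=\int_0^sf$. For $q=0$ the energy
$$\int_{\R^2}\Big(\frac12|\nabla v|^2-F(v)\Big)+\int_\Gamma\Big(\frac{\nu D}{2\mu}|\partial_sz|^2+\frac\nu2(z-v)^2\Big)$$
is finite for $t>0$ and nonincreasing. Since $F\le0$ on $[0,1]$ and $F\le F(1)<0$ on $[\theta,1]$, it bounds the area for $t\ge1$. For $t\le1$ the $L^2$ norm does.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:crit}]
(i) Let $K$ be a barrier. Intersecting it with its mirror image, we may assume that it is symmetric about the diagonal. It is the subgraph of a concave function $\vp\le1$ with $\vp(0)=1$. Let $(\xi,\xi)$ be its last point on the diagonal, so that $1/2\le\xi\le\theta$. Symmetry and convexity give $K\subset\{s_1+s_2\le2\xi\}$. Therefore $\vp(\xi)=\xi$ and $-1\le\vp'\le0$ on $(0,\xi)$. Differentiating $\Phi_\tau(\vp(s))\le\vp(\Phi_\tau(s))$ at $\tau=0$ gives the last condition in \eqref{phi}.

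Conversely, if \eqref{phi} holds, the set
$$K=\{(s_1,s_2)\in[0,1]^2:\ \min(s_1,s_2)\le\xi,\ \max(s_1,s_2)\le\vp(\min(s_1,s_2))\}$$
is closed and convex. For $0<s<\xi$ the function $\tau\mapsto\Phi_\tau(s)$ has a negative derivative, and $\tau\mapsto\vp(\Phi_\tau(s))$ is a supersolution of $\dot s=f(s)$. Thus $\Phi_\tau(\vp(s))\le\vp(\Phi_\tau(s))$, and $K$ is a barrier.

(ii) If \eqref{phi} holds, then $f(\vp(s))\le-f(s)$ on $[0,\xi]$, and $\vp([0,\xi])\supset[\theta,1]$. So $\{f>\lambda\}$ is contained in the image of $\{f<-\lambda\}\cap[0,\xi]$ under the $1$-Lipschitz map $\vp$. This excludes \eqref{level}.

(iii) If \eqref{level} fails, then $\theta\ge1/2$. Let $\sigma=\theta+1/2$. The reflection $s\mapsto\sigma-s$ maps each open interval $\{f>\lambda\}$, $\lambda\geq0$, to an interval concentric with $\{f<-\lambda\}$, hence contained in it. Therefore $f(s)+f(\sigma-s)\le0$ on $[\sigma-1,1]$, and \eqref{phi} holds with $\vp(s)=\min(1,\sigma-s)$ and $\xi=\sigma/2$.
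\end{proof}

\section{Mixing and reaction in a channel}\label{sec:gate}

From now on $f$ satisfies \eqref{f} and has no barrier. We fix
$$\beta=\frac{1-\theta}{10},\qquad c=\theta+4\beta.$$

\subsection{An ideal channel}

For a function $w$ on an interval, with values in $[0,1]$, set $R_\tau w=\Phi_\tau\circ w$. If $J$ is a finite union of disjoint subintervals, $M_Jw$ is obtained by replacing $w$ by its mean on each of them. A \emph{word} is a finite composition of maps $R_\tau$, $\tau>0$, and of maps $M_J$ with $J$ an interval. Words are order preserving and Lipschitz continuous in $L^2$.

\begin{lemma}\label{lem:word}
There exist $m\in(0,1)$ and a word on $I=[-m,1-m]$ which maps the indicator functions of $I^-=[-m,0]$ and of $I^+=[0,1-m]$ to two constants larger than $\theta$.
\end{lemma}

\begin{proof}
Step 1. {\em Iterated convex hulls.}
Let $C_0$ be the triangle with vertices $(0,0)$, $(1,0)$, $(0,1)$, and let $T_\tau C$ be the convex hull of $\Phi_\tau(C)$. The maps $T_\tau$ preserve inclusion, and
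$$T_\tau C_0\supset C_0,\qquad T_\tau T_{\tau'}C\supset T_{\tau+\tau'}C.$$
Any two sets of the form $T_{\tau_n}\cdots T_{\tau_1}C_0$ are thus contained in a third one: first make the total times equal by adding an initial factor, then take a common subdivision. So the closure of the union of these sets is convex and invariant. It is not a barrier, hence it contains $(1,1)$. We can therefore fix $\tau_1,\dots,\tau_n$ such that $T_{\tau_n}\cdots T_{\tau_1}C_0$ meets $(\theta,1]^2$.

This set is the subgraph of $\vp_n$, where $\vp_0(s)=1-s$ and $\vp_j$ is the concave envelope of $\Phi_{\tau_j}\circ\vp_{j-1}\circ\Phi_{-\tau_j}$. All these functions are continuous, and equal $1$ at $0$ and $0$ at $1$. There is thus $s_*\in(\theta,1)$ with $\vp_n(s_*)>\theta$.

Step 2. {\em Undoing a concave envelope.}
Say that a pair $(w_1,w_2)$ of step functions on $[0,1]$ is \emph{adapted} to $\vp$ if $w_1$ is nondecreasing and $w_2=\vp\circ w_1$. Let $\hat\vp$ be the concave envelope of a continuous function $\vp$. We claim that each pair adapted to $\hat\vp$ is the image of a pair adapted to $\vp$ under finitely many maps $M_J$, the same for both components.

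Let $s$ be a value of $w_1$ with $\hat\vp(s)>\vp(s)$, and let $J$ be the interval $\{w_1=s\}$. Let $s^-<s<s^+$ be the nearest points on either side of $s$ which are values of $w_1$ or points where $\hat\vp=\vp$. Then $\hat\vp$ is affine on $[s^-,s^+]$. Modify $w_1$ to be $s^-$ on a left part of $J$ and $s^+$ on the rest, keeping its mean, and set $w_2=\hat\vp\circ w_1$. The new pair is adapted to $\hat\vp$, and $M_J$ maps it to the old one. The number of values of $w_1$ at which $\hat\vp>\vp$ has decreased by one. The claim follows by induction.

Step 3. {\em Conclusion.}
Start from the constant pair $(s_*,\vp_n(s_*))$. Using Step 2 and the inverses of $R_{\tau_n},\dots,R_{\tau_1}$ in turn, we write it as the image under a word of a pair adapted to $\vp_0$. Now $\vp_0$ is the concave envelope of $(1-s)^2$. The construction of Step 2, applied once more, leads to a pair with values in $\{0,1\}$, that is, to $(\1_{(m,1)},\1_{(0,m)})$. Since $0<s_*<1$, we have $0<m<1$. It remains to translate the interval.
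\end{proof}

\subsection{A channel with diffusion}

Consider \eqref{flow} with $b=\e^{-1}(\partial_y\psi,-\partial_x\psi)$, where $\psi=H(\e x,y)$ and $a:=\partial_yH>0$. In the von Mises variables $X=\e x$, $\eta=\psi$, the steady equation formally tends, as $\e\to0$, to
\begin{equation}\label{G}
\partial_Xw=\partial_\eta(a\,\partial_\eta w)+\frac{f(w)}a\quad\text{for }\eta\in I,\qquad w=0\quad\text{on }\partial I.
\end{equation}
We have imposed the least favourable boundary condition. Length across the channel is measured by $dy=d\eta/a$. The following quantity measures the width of the part of a section which is poorly populated:
$$\mathcal D(w,X)=\int_I\big(c-\beta-w(X,\eta)\big)_+\frac{d\eta}{a(X,\eta)}.$$
We write $I_\kappa=\{\eta\in I:\operatorname{dist}(\eta,\partial I)\ge\kappa\}$.

\begin{proposition}\label{pro:gate}
For every $\delta_0>0$ there exist
\begin{itemize}
\item numbers $\ell>0$, $W\ge1$ and a smooth function $a>0$ on $[0,\ell]\times I$, with $\int_Id\eta/a=W$ for all $X$, with $a=1$ near $\partial I$, and with $a$ equal to one and the same function $a_0(\eta)$ near $X=0$ and near $X=\ell$;
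\item compact intervals $J_0^\pm\subset\operatorname{int}J^\pm$ and $J^\pm\subset\operatorname{int}I^\pm$, and smooth functions $0\le p_\pm\le c$ supported in $J_0^\pm$;
\end{itemize}
such that the solutions $w_+,w_-,w_*$ of \eqref{G} with data $p_+$, $p_-$, $p_++p_-$ satisfy
\begin{enumerate}[(a)]
\item $w_+(\ell,\cdot)>c+4\beta$ and $w_-(\ell,\cdot)>c+4\beta$ on the whole of $J^+\cup J^-$;
\item $\sup_{0\le X\le\ell}\mathcal D(w_*,X)<\delta_0$.
\end{enumerate}
\end{proposition}

Property (a) will propagate the population. Property (b) will prevent it from leaving holes behind.

We first work with piecewise constant coefficients. Weak solutions of \eqref{G} with data in $[0,1]$ obey the comparison principle. They depend on their data in $L^2$ with Lipschitz constant $\exp(L_f\int\sup_\eta a^{-1}\,dX)$. They are H\"older continuous for $X>0$, and up to $X=0$ for smooth data vanishing on $\partial I$, with estimates which involve $a$ only through its upper and lower bounds \cite[Ch.~III]{LSU}. We call \emph{stage} an interval of $X$ on which $a$ depends only on $\eta$.

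\begin{lemma}\label{lem:stages}
Let $w$ solve \eqref{G} with a fixed datum $w(0)$ taking values in $[0,1]$.
\begin{enumerate}[(i)]
\item {\em(Reaction).} Let $a=\alpha$ on $I_\kappa$ and $a=1$ elsewhere. As $\alpha\to0$, $w(\alpha\tau)$ converges in $L^2$ to the function equal to $R_\tau w(0)$ on $I_\kappa$ and to $w(0)$ elsewhere.
\item {\em(Mixing).} Let $J$ be a finite union of disjoint compact intervals in $\operatorname{int}I$. Let $a=\Lambda$ on $J$, and let $a$ stay between two positive constants elsewhere. As $\Lambda\to+\infty$, $w(\Lambda^{-1/2})\to M_Jw(0)$ in $L^2(I)$ and uniformly on $J$. Moreover, if $0\le\phi\le w(0)$ and $\phi=0$ on $J$, then $(\phi-w(X))_+\to0$ in $L^2$, uniformly for $X\le\Lambda^{-1/2}$.
\end{enumerate}
In both cases the $L^2$ Lipschitz constant of the stage remains bounded.
\end{lemma}

\begin{proof}
Let $A=\partial_\eta(a\partial_\eta)$ with Dirichlet conditions. The spectral theorem gives
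\begin{equation}\label{spec}
\|e^{XA}\phi-\phi\|_2^2\le X\int_Ia|\phi'|^2,\qquad\int_Ia|\partial_\eta e^{XA}\phi|^2\le\frac{\|\phi\|_2^2}X,
\end{equation}
for $\phi\in H^1_0$ and $\phi\in L^2$ respectively.

(i) In the variable $X/\alpha$, the linear semigroup tends strongly to the identity by \eqref{spec}, and the coefficient $\alpha/a$ of $f$ tends uniformly to $\1_{I_\kappa}$. We conclude by Duhamel's formula and Gronwall's lemma.

(ii) For $X\le\Lambda^{-1/2}$ we have $w(X)=e^{XA}w(0)+O(\Lambda^{-1/2})$ uniformly. The functions of $H^1_0$ which are constant on each component of $J$ are dense in the range of $M_J$. So the first inequality in \eqref{spec} shows that $e^{XA}\phi\to\phi$ in $L^2$, uniformly for $X\le\Lambda^{-1/2}$, for every $\phi$ in this range. This proves the assertion about $(\phi-w)_+$.

By the second inequality, for $X\ge\Lambda^{-1/2}$ and any fixed $\phi\in L^2$, the oscillation of $e^{XA}\phi$ on each component of $J$ is $O(\Lambda^{-1/4})$. The function $\phi=w(0)-M_Jw(0)$ is supported in $J$ and has mean zero on each component. Hence $\|e^{XA}\phi\|_2^2=\langle e^{2XA}\phi,\phi\rangle\to0$ for $X=\Lambda^{-1/2}$. Convergence in $L^2$ follows, and the oscillation bound makes it uniform on $J$.
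\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:gate}]
Step 1. {\em Choice of $\kappa$.}
Follow the word of Lemma \ref{lem:word} by a long reaction, so that its two outputs exceed $c+4\beta$. Then precede it by a long reaction, which takes $c\1_{I^\pm}$ close to $\1_{I^\pm}$. We obtain a word which maps each of $c\1_{I^+}$, $c\1_{I^-}$ to a function whose means on $I^+$ and on $I^-$ both exceed $c+4\beta$.

Modify this word by letting the reactions act only on $I_\kappa$, and by intersecting the averaging intervals with $I_{2\kappa}$. Replace the inputs by $c\1_{N^\pm}$, where $N^\pm=I_\kappa\cap\{\pm\eta\ge\kappa\}$. As $\kappa\to0$ the outputs converge in $L^2$ to the previous ones. We can thus fix a small $\kappa<\delta_0/3$ for which each of the two outputs $w$ satisfies
\begin{equation}\label{means}
\int_{N^+}w>(c+4\beta)|I^+|,\qquad\int_{N^-}w>(c+4\beta)|I^-|.
\end{equation}

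Step 2. {\em Realization of the word.}
Let $a_0=\alpha\le1$ on $I_\kappa$ and $a_0=1$ elsewhere, and set $W=\int_Id\eta/a_0$. Replace each reaction $R_\tau$ by a stage of length $\alpha\tau$ with coefficient $a_0$. Replace each $M_J$ by a stage of length $\Lambda^{-1/2}$ with $a=\Lambda$ on $J$, $a=1$ outside $I_\kappa$, and $a$ constant on $I_\kappa\setminus J$. This constant is determined by $\int_Id\eta/a=W$, and it has a positive finite limit as $\Lambda\to+\infty$. Let $\ell_*$ be the total length. By Lemma \ref{lem:stages}, if $\alpha$ is small and then $\Lambda$ is large, the solutions with data $c\1_{N^\pm}$ satisfy \eqref{means} at $X=\ell_*$. Moreover $\ell_*$ is as small as we wish.

Let $\bar w$ be the solution with datum $c\1_{I_{\kappa/2}}$. On the two intervals forming $I_{\kappa/2}\setminus I_\kappa$ it is a nonnegative solution of the heat equation with a bounded source and with datum $c$. So, if $\ell_*$ is small, $\bar w\ge c-\beta/2$ at their midpoints for all $X\le\ell_*$. Since $f(c-\beta/2)>0$, comparison gives
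\begin{equation}\label{wbar}
\bar w\ge c-\beta/2\quad\text{on }[0,\ell_*]\times I_{3\kappa/4}.
\end{equation}
In particular $\mathcal D(\bar w,X)\le2\kappa$. We now fix $\alpha$ and $\Lambda$.

Step 3. {\em The data and the last two stages.}
For $0<\delta<\alpha\kappa$ set
$$J_0^\pm=I_{\kappa/4}\cap\{\pm\eta\ge\delta/2\},\qquad J^\pm=I_{\kappa/8}\cap\{\pm\eta\ge\delta/4\},\qquad J=J^+\cup J^-.$$
Take $p_\pm$ as in the statement and equal to $c$ on $I_{\kappa/2}\cap\{\pm\eta\ge\delta\}$. By comparison, $w_\pm(\ell_*)$ satisfy \eqref{means}. As $N^\pm\subset J^\pm\subset I^\pm$, their means on $J^+$ and on $J^-$ exceed $c+4\beta$.

The function $w_*$ lies above the solution with datum $c\1_{I_{\kappa/2}\setminus(-\delta,\delta)}$. As $\delta\to0$, the latter converges to $\bar w$ in $L^2$ uniformly in $X$, and uniformly in $\eta$ at $X=\ell_*$. By \eqref{wbar} we can fix $\delta$ so that
$$\mathcal D(w_*,X)<3\kappa\quad\text{for }X\le\ell_*,\qquad w_*(\ell_*,\cdot)\ge c-\beta\quad\text{on }N^0:=(-\delta/4,\delta/4).$$

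Add a stage of length $\Lambda_1^{-1/2}$ with $a=\Lambda_1$ on $J$, $a=1$ outside $I_{\kappa/8}$, and $a$ equal on $N^0$ to the constant which gives the width $W$. Apply Lemma \ref{lem:stages}(ii) with $\Lambda_1$ large. At the end of this stage $w_\pm>c+4\beta$ on $J$. Taking $\phi=(c-\beta)\1_{N^0}$ in the lemma, we also find that throughout the stage
$$\mathcal D(w_*,X)\le\kappa/4+1/\Lambda_1+o(1)<3\kappa.$$
Finally add a stage with coefficient $a_0$, so short that $w_\pm>c+4\beta$ on $J$ throughout it. Since $w_*\ge w_+$, on this stage $\mathcal D(w_*,X)\le\int_{I\setminus J}d\eta/a_0=\kappa/4+\delta/(2\alpha)<\kappa$.

Step 4. {\em Smoothing.}
Extend $1/a$ by $1/a_0$ for $X\notin[0,\ell]$, where $\ell$ is the total length, and by $1$ for $\eta\notin I$. Mollify it in both variables. The first and last stages have coefficient $a_0$, and $a=1$ outside $I_{\kappa/8}$. So the new coefficient has all the properties listed in the statement, with $a_0$ replaced by its smoothed version.

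As the mollification parameter tends to $0$, the three solutions converge uniformly, by the H\"older estimates and uniqueness. Hence (a) holds. At a given $X$, the new $1/a$ is an average of the mollifications in $\eta$ of the functions $1/a$ of the stages at distance $o(1)$ from $X$. The bound $\mathcal D\le3\kappa$ holds on the closed interval of each stage, and $w_*$ is uniformly continuous. Hence (b) holds too.
\end{proof}

\section{The medium and its subsolutions}\label{sec:medium}

Let $C_S$ be such that $\|\phi\|_{L^4(Q)}^2\le C_S\|\phi\|_{H^1(Q)}^2$ on unit squares $Q$. We apply Proposition \ref{pro:gate} with $\delta_0$ so small that
\begin{equation}\label{delta0}
C_S(1+L_f)(4\delta_0/\beta)^{1/2}<1.
\end{equation}
Fix $\lambda$ with $\lambda\min a\ge L_f+2$, and then a small $\gamma>0$ with $\gamma e^{\lambda\ell}\le\beta/2$. Let $\tilde f$ be smooth, with $\tilde f(0)=\tilde f(1)=0$ and $|\tilde f-f|\le\gamma$ on $[0,1]$. From now on $w_+,w_-,w_*$ denote the solutions of \eqref{G} with $\tilde f$ in place of $f$. They are smooth on $[0,\ell]\times I$. They differ from the previous ones by $O(\gamma)$, so (a) and (b) still hold if $\gamma$ is small. Fix $\kappa_0>0$ such that $J^\pm\subset\operatorname{int}I_{\kappa_0}$ and such that, outside $\operatorname{int}I_{\kappa_0}$, we have $a=1$ and $w_+,w_-,w_*\le\gamma/2$.

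\subsection{The stream function}

Let $H(X,\cdot):[0,W]\to I$ be the inverse of $\eta\mapsto\int_{-m}^\eta d\eta'/a(X,\eta')$. Then $\partial_yH=a$. For small $\e>0$ define, on the \emph{column} $0\le x\le\ell/\e$,
$$\psi(x,y)=\begin{cases}H(\e x,y)&\text{if }0\le y\le W,\\ H(\ell-\e x,2W-y)&\text{if }W\le y\le2W,\end{cases}$$
and extend $\psi$ with period $2W$ in $y$. The column is a stack of rectangles of height $W$, which we call \emph{gates}. Each of them is the image of the first by a translation or a half-turn, and carries the corresponding coordinates $(X,\eta)$. The field $\nabla^\perp\psi=(\partial_y\psi,-\partial_x\psi)$ enters each gate through its side $X=0$, the \emph{inlet}.

The function $\psi$ has corners along the \emph{valleys} $y\in2W\Z$ and the \emph{ridges} $y\in W+2W\Z$, and does not depend on $x$ near them. We round these corners, independently of $x$ and $\e$, changing $\psi$ only where $\psi\notin I_{\kappa_0}$ and keeping it in the same component of $I\setminus I_{\kappa_0}$. Near both ends of the column, $\psi$ is then the same smooth periodic function $S(y)$.

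We fill the plane with copies of the column, separated by vertical strips of width $2\delta_0$, the \emph{junctions}. These are alternately positive and negative. Let $\delta_1>0$ be smaller than the distance from $0$ to $J^+\cup J^-$. Let $\zeta$ be smooth and nondecreasing, with $\zeta(s)=0$ for $s\le0$ and $\zeta(s)=s$ for $s\ge\delta_1$. Let $\chi$ be smooth and even, with $\chi(0)=1$, $\chi'<0$ in $(0,\delta_0)$ and $\chi=0$ on $[\delta_0,+\infty)$. Measuring $x$ from the middle of the junction, we set
$$\psi=(1-\chi(x))S(y)+\chi(x)\cdot\begin{cases}\zeta(S(y))&\text{in a positive junction},\\-\zeta(-S(y))&\text{in a negative junction}.\end{cases}$$
The resulting function $\psi$ is smooth and doubly periodic, and its derivatives are bounded independently of $\e$.

In a positive junction the level lines $\psi=\eta\in J^+$ are horizontal. For $\eta\in J^-$ they are the curves $(1-\chi(x))S(y)=\eta$. These contain no critical point of $\psi$, and they make a U-turn around a valley without reaching the middle of the junction. In a negative junction the roles are exchanged.

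Consequently the level lines with values in $J^+$ form annuli, the \emph{positive circuits}. Each of them is centred at the intersection of a ridge and a positive junction, and runs through the four gates adjacent to this point. Likewise, \emph{negative circuits} are centred at the intersections of valleys and negative junctions. Each gate is crossed by one positive and one negative circuit. The graph whose vertices are the circuits and whose edges are the gates is a diagonal square lattice. In particular it is connected.

The flow for Theorem \ref{thm:flows} is
$$b=\e^{-1}\nabla^\perp\psi.$$
For Theorem \ref{thm:streams} we may assume $q>0$, reversing the orientations otherwise. We set
\begin{equation}\label{Gamma}
h=\frac{q\nu}\mu\,\e,\qquad\Gamma=\{\psi\in h(\Z+\varrho)\},
\end{equation}
and orient $\Gamma$ by $\nabla^\perp\psi$. By Sard's theorem we can choose $\varrho$ so that all these levels are regular and nonzero. We have $\psi\le0$ on the valleys and on the middle lines of the negative junctions, and $\psi\ge0$ on the ridges and on the middle lines of the positive junctions. So every component of $\Gamma$ is bounded, and is therefore a smooth closed curve.

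\subsection{Relays}

Let $\partial_s$ be the derivative with respect to arc length along the level lines of $\psi$, in the direction of $\nabla^\perp\psi$. A \emph{relay} consists of a compact region $B$, a part of $\partial B$ called its \emph{entrance}, and a family of pairs of smooth functions $(w^\vt,g^\vt)$ on $B$, continuous in $\vt\in[0,2]$. We require the following properties, with constants $\gamma_0,C>0$ independent of $\vt$ and of the small parameter $\e$. First, $|\nabla\psi|\ge\gamma_0$ in $B$, and $w^\vt,g^\vt$ are bounded by $C$ in $C^2$. Next,
\begin{gather}
\e^{-1}\partial_sw^\vt+g^\vt\le-\gamma_0,\qquad-\Delta w^\vt-f(w^\vt)\le g^\vt|\nabla\psi|-\gamma_0,\label{R1}\\
|\partial_sg^\vt|\le C\e,\qquad|\partial_{ss}w^\vt|+|\partial_{ss}g^\vt|\le C\e^2.\label{R2}
\end{gather}
Finally, $w^\vt\le-\gamma_0$ on $\partial B$ outside the entrance, and $w^2\le-\gamma_0$ in the whole of $B$. One should think of $g^\vt$ as the rate at which the streams hand over their population to the field.

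\begin{lemma}\label{lem:sub}
For small $\e$, each relay yields a continuous family $(z^\vt,v^\vt)$ of strict steady subsolutions in $B$, for either model, with $z^\vt$ and $v^\vt$ equal to $w^\vt+O(\e)$ uniformly.
\end{lemma}

\begin{proof}
We drop the index $\vt$. For \eqref{flow} take $v=w$. Since $b\cdot\nabla w=\e^{-1}|\nabla\psi|\partial_sw$, \eqref{R1} gives $b\cdot\nabla w-\Delta w-f(w)<0$.

For \eqref{sys}, let $P$ be the $1$-periodic function equal to $s(s-1)/2$ on $[0,1]$, and set
$$v=w+h^2\frac g{|\nabla\psi|}P\Big(\frac\psi h-\varrho\Big)\quad\text{in }B,\qquad z=w+\frac h\nu\Big(g+\frac{\gamma_0}2\Big)\quad\text{on }\Gamma\cap B.$$
Outside $\Gamma$ we have $\Delta v=\Delta w+g|\nabla\psi|+O(h)$, so that $-\Delta v-f(v)\le-\gamma_0+O(h)<0$. On $\Gamma$ we have $v=w$, and $P'$ jumps by $-1$. Hence
$$-[\partial_nv]=hg<h(g+\gamma_0/2)=\nu(z-v).$$
Lastly, by \eqref{Gamma}, \eqref{R1} and \eqref{R2},
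$$\frac\nu\mu(q\partial_sz-D\partial_{ss}z)+\nu(z-v)=h\Big(\frac{\partial_sw}\e+g+\frac{\gamma_0}2\Big)+O(\e^2)\le-\frac{h\gamma_0}2+O(\e^2).$$
This is negative because $h$ is a fixed multiple of $\e$.
\end{proof}

These subsolutions obey the usual \emph{contact principle}. Suppose that a solution, steady or not, lies above $(z^\vt,v^\vt)$ in $B$ up to some time $t>0$. Then neither component can touch the subsolution at that time at an interior point of $B$. Indeed, a contact of $z^\vt$, or of $v^\vt$ outside $\Gamma$, contradicts the strict differential inequality. At a contact of $v^\vt$ on $\Gamma$ the difference has a minimum, so its jump $[\partial_n\,\cdot\,]$ is nonnegative, while the exchange conditions make it negative.

We use two kinds of relays. Let $\ell_0>0$ be so small that $a=a_0$ on $[0,\ell_0]\cup[\ell-\ell_0,\ell]$ and that (a) holds for all $X\in[\ell-\ell_0,\ell]$. One more smallness condition is imposed below.

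\medskip\noindent{\em Tube relays.}
Take a gate and one of the two circuits crossing it, of sign $\pm$. Let $B$ be the part of this circuit which goes from the section $X=\ell-\ell_0$ of the gate, its entrance, to the section $X=\ell_0$ of the next gate. It consists of two straight pieces and of a piece in a junction whose shape does not depend on $\e$ or $\ell_0$. Let $s$ be the arc length from the entrance along the level lines. Its derivatives are bounded independently of $\e$. We have $\e s=\ell_0+O(\e)$ at the inlet of the next gate, and $\e s=2\ell_0+O(\e)$ at the end of $B$.

Choose a smooth function $p\le c+2\beta$ on $J^\pm$, equal to $c+2\beta$ on $J_0^\pm$ and to $-1$ at the endpoints of $J^\pm$. Choose a constant $G$, independent of $\e$ and $\ell_0$, with
$$G|\nabla\psi|\ge|\Delta(p\circ\psi)|+\max|f|+2\quad\text{in }B.$$
We require $2(G+1)\ell_0\le\beta$, and this fixes $\ell_0$. There is then a smooth function $k$ with $k(0)=0$, $k'\ge G+1$, $k(5\ell_0/4)\le\beta$ and $k(7\ell_0/4)\ge2$. Set
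$$w^\vt=p(\psi)-k(\e s)-\vt,\qquad g^\vt=G.$$
We have $\partial_sw^\vt=-\e k'$, $\partial_{ss}w^\vt=-\e^2k''$ and $\Delta w^\vt=\Delta(p\circ\psi)+O(\e)$. So this is a relay.

\medskip\noindent{\em Gate relays.}
In a gate take $B=\{0\le X\le\ell,\ \eta\in I_{\kappa_0}\}$, with entrance $X=0$. Let $w$ be one of $w_+,w_-,w_*$. Choose $\lambda_1\ge\lambda$ with $2e^{-\lambda_1\ell_0}\le\beta/2$, and set
$$k^\vt(X)=(\gamma+\vt)e^{\lambda X}+2e^{\lambda_1(X-\ell)},\qquad w^\vt=w-k^\vt,\qquad g^\vt=-\partial_Xw^\vt-\frac\gamma{2\max a}.$$
Here $\partial_X$ is taken at fixed $\eta$. Since $k^\vt\ge\gamma$ and $a\,\partial_Xk^\vt\ge(L_f+2)k^\vt$,
$$a\,\partial_Xw^\vt-a\,\partial_\eta(a\,\partial_\eta w^\vt)-f(w^\vt)=\tilde f(w)-f(w-k^\vt)-a\,\partial_Xk^\vt\le-\gamma.$$
On smooth functions of $(X,\eta)$ we have
$$|\nabla\psi|=a+O(\e^2),\qquad\partial_s=\frac{\e a}{|\nabla\psi|}\partial_X,\qquad\Delta=a\,\partial_\eta(a\,\partial_\eta\,\cdot\,)+O(\e^2).$$
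This gives \eqref{R1} and \eqref{R2}. Moreover $w^\vt\le-\gamma/2$ for $\eta\in\partial I_{\kappa_0}$, and $w^\vt\le-1$ if $X=\ell$ or $\vt=2$. So this is a relay too. Note that $k^0\le\beta$ for $X\le\ell-\ell_0$.

\medskip
Up to translations and half-turns there are finitely many relays. We now fix $\e<\ell$ so small that all the above holds, and that the errors in Lemma \ref{lem:sub} are smaller than $\min(\gamma_0,\gamma/2,\beta/2)$. Then $z^\vt,v^\vt<1$. These functions are negative on $\partial B$ outside the entrance, and in all of $B$ for $\vt=2$. They also have the following properties.
\begin{enumerate}[(P1)]
\item On the entrance of a gate relay, $z^\vt$ and $v^\vt$ are smaller than the corresponding datum $p_+$, $p_-$ or $p_++p_-$.
\item On the entrance of a tube relay, its functions $z^\vt,v^\vt$ are smaller than $c+5\beta/2$. The functions $z^0,v^0$ of the gate relays built on $w_+$ and on $w_-$ are larger than $c+5\beta/2$ there, whatever the sign of the tube.
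\item In a tube relay of sign $\pm$, we have $z^0,v^0>c$ on the level lines $\psi\in J_0^\pm$, from the entrance up to and including the inlet of the next gate.
\end{enumerate}

\section{Invasion}\label{sec:inv}

\begin{proof}[Proof of part (i) of Theorems \ref{thm:streams} and \ref{thm:flows}]
Step 1. {\em One circuit sustains itself.}
Fix a positive circuit. Consider its four tube relays and the four gate relays built on $w_+$ in its gates. Let $(\ul z,\ul v)$ be the maximum of $0$ and of the eight pairs $(z^0,v^0)$, each taken on its own region.

Suppose that one of these sixteen functions is nonnegative at a boundary point of its region. Then this point belongs to the entrance. By (P1)--(P3), it is interior to the region of the preceding relay, whose corresponding function is strictly larger there. It follows that $\ul z,\ul v$ are continuous. They are compactly supported and smaller than $1$.

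It also follows that a solution which is initially strictly above the eight subsolutions remains so. Indeed, solutions are nonnegative, so a first contact cannot occur on the boundary of a region, and the contact principle excludes the interior. By continuous dependence, the solution with datum $(\ul z,\ul v)$ stays above its datum. It is thus nondecreasing in time. It converges locally uniformly to a steady state $(Z,V)$, which is the smallest steady state above $(\ul z,\ul v)$.

Step 2. {\em All circuits are populated.}
We use the following sweeping argument. If $(Z,V)$ is strictly above $(z^\vt,v^\vt)$ on the entrance of a relay for all $\vt$, then it is strictly above $(z^0,v^0)$ in the whole relay. This is true for $\vt=2$, and as $\vt$ decreases a first contact is possible neither on the boundary nor in the interior.

Say that a gate is \emph{fed} on the side $\pm$ if $Z,V\ge c$ on the part $\psi\in J_0^\pm$ of its inlet. In this case, by (P1) and sweeping, $(Z,V)$ is above the gate relay built on $w_\pm$. By (P2) and sweeping, it is then above \emph{both} tube relays which leave the gate. By (P3), the next gate on the positive circuit is fed on the side $+$, and the next gate on the negative circuit is fed on the side $-$.

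The gates of the initial circuit are fed on the side $+$, and the graph of the circuits is connected. Hence all gates are fed on both sides, and $(Z,V)$ is above all the relays, including those built on $w_*$. In particular it is above all the lattice translates of $(\ul z,\ul v)$. By minimality it is above all its own lattice translates. Therefore $(Z,V)$ is periodic.

Step 3. {\em A Liouville-type property: $(Z,V)\equiv(1,1)$.}
Let $\theta_1=\theta+\beta/2=c-7\beta/2$ and $E=\{V<\theta_1\}$. We claim that $E$ meets each vertical section of a gate in a set of length at most $\delta_0/\beta$.

For $X\le\ell-\ell_0$, the gate relay built on $w_*$ gives $V\ge w_*-3\beta/2$. This inequality also holds outside the relay, where $w_*\le\gamma/2$. So $w_*<c-2\beta$ on $E$, and the claim follows from (b), because $dy=d\eta/a$. For $X\ge\ell-\ell_0$, (P3) shows that the section of $E$ is contained in $\{\eta\notin J_0^+\cup J_0^-\}$. Since $a=a_0$ there and $w_*(0,\cdot)$ vanishes on this set, the claim follows from (b) at $X=0$.

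Recall that $W\ge1$, that the columns are wider than $1$, and that the junctions have width $2\delta_0$. Hence $|E\cap Q|\le2\delta_0/\beta+2\delta_0\le4\delta_0/\beta$ for every unit square $Q$ with sides parallel to the axes. Let $\phi=(\theta_1-V)_+$. By H\"older's inequality,
$$\int_Q\phi^2\le C_S(4\delta_0/\beta)^{1/2}\int_Q(|\nabla\phi|^2+\phi^2).$$
Averaging over the translates of $Q$ gives the same inequality on a period cell $\mathcal C$.

On the other hand, test the equation in the field with $-\phi$, and the equation on the streams with $-(\nu/\mu)(\theta_1-Z)_+$, and add. The transport terms vanish, because $b$ is incompressible and the streams are closed. The exchange terms contribute
$$\nu\int_{\Gamma\cap\mathcal C}(Z-V)\big((\theta_1-V)_+-(\theta_1-Z)_+\big)\ge0$$
to the left-hand side. Since $f(\theta_1)>0$, we obtain
$$\int_{\mathcal C}|\nabla\phi|^2\le-\int_{\mathcal C}f(V)\phi\le L_f\int_{\mathcal C}\phi^2.$$
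By \eqref{delta0} the two inequalities force $\phi\equiv0$. Thus $V\ge\theta_1>\theta$. Integrating the equations over a period gives $\int_{\mathcal C}f(V)=0$, whence $V\equiv1$. The exchange condition then gives $Z\equiv1$.

Step 4. {\em Spreading.}
The solution with datum $(\ul z,\ul v)$ converges to $(1,1)$ locally uniformly. So at some time $T$ it is above the translates of its datum by the two generators of the lattice and by their opposites. By comparison and induction, at time $nT$ it is above the translates of its datum by all lattice vectors which are sums of at most $n$ of these four vectors.

Given $\delta>0$, choose $T_\delta$ such that this solution exceeds $1-\delta$ on a period cell for $t\ge T_\delta$. For $t\ge nT+T_\delta$ it then exceeds $1-\delta$ on all the corresponding translates of the cell. These cover a disc centred at the origin whose radius grows linearly with $n$. The solution therefore converges to $(1,1)$ uniformly on $B_{c_*t}$, for some $c_*>0$. If $B_R$ contains the supports of $\ul z$ and $\ul v$, the same holds, by comparison, for every solution whose datum equals $(1,1)$ in $B_R$.
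\end{proof}

\end{document}
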